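\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\NF}{\Omega_{NF}}
\newcommand{\Rw}{\mathcal R_w}
\newcommand{\MM}{\mathcal M^1}
\newcommand{\TT}{\mathcal T}

\begin{document}

\title{Generic measures and fans of flat strips\\ in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the geodesic flow of a complete nonpositively curved manifold.
Coud\`ene and Schapira showed that ergodicity is generic among the invariant
measures carried by the vectors which bound no flat strip, provided that
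these vectors form an open subset of the nonwandering set. We remove this
assumption. We also obtain generic weak mixing when the flow is topologically
mixing.

Call a fan an open subset of the universal cover filled by flat strips with a
common point at infinity. On a compact manifold, the flow has the weak
specification property if and only if there is no fan, and ergodicity is then
generic among all invariant measures. Conversely, a fan prevents genericity,
except possibly in one very symmetric configuration. This configuration does
not occur when the fundamental group is Gromov hyperbolic, nor in dimension
three.
\end{abstract}

\section{Introduction}

On a compact negatively curved manifold, the ergodic measures form a dense
$G_\delta$ subset of the invariant probability measures of the geodesic flow.
K.~Sigmund \cite{Si} deduced this from the specification property, and
Y.~Coud\`ene and B.~Schapira \cite{CS10} extended it to noncompact manifolds.
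In nonpositive curvature, flat strips can make it fail \cite{CS11}.

Our manifolds are smooth, connected, complete, nonpositively curved, and of
dimension at least two. Let $\Omega\subset T^1M$ be the nonwandering set, and
let $\NF$ be the set of vectors of $\Omega$ whose lifts bound no flat strip.
The main theorem of \cite{CS14} says that ergodic measures of full support are
generic on $\NF$, if $\NF$ is open in $\Omega$ and contains three periodic
orbits. That article also describes a surface on which openness fails.
P.~Mella \cite{Me2} has since replaced $\NF$ by the larger set $\Rw$ of weakly
regular vectors (definition \ref{weakly}). He assumes that $\NF$ is open in
$T^1M$ and contains three periodic orbits, and that the curvature is bounded
below. Our first result needs none of these assumptions.

\begin{theo}\label{main}
Assume that $\NF$ is not reduced to the two orientations of a single closed
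geodesic. Then the ergodic measures carried by $\NF$, with full support in
$\NF$, form a dense $G_\delta$ subset of the invariant probability measures on
$\NF$, and also of those on $\Rw$.

In both spaces, a generic measure has zero entropy and is not strongly mixing.
It is weakly mixing if the flow is topologically mixing on $\NF$.
\end{theo}

The remaining assumption is necessary, since otherwise the invariant measures
on $\NF$ form a segment. The last assertion answers the question that closes
\cite{CS14}. K.~Belarif \cite{Be} had answered it for geometrically finite
manifolds of negative curvature.

\medskip

Our second goal is to decide when ergodicity is generic among \emph{all}
invariant measures. For a compact orientable surface of negative Euler
characteristic, this happens exactly when there is no flat strip \cite{CS14}.
The case of flat strips of intermediate dimension was left open there. Mella
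gave a necessary condition in \cite{Me1}, and proved in \cite{Me2} that
genericity holds on a three-manifold which contains a flat torus. The
following notion takes the place of flat strips in higher dimension.

\begin{defin}
A \emph{fan} consists of a point $\xi$ at infinity and a nonempty open subset
$O$ of the universal cover, such that every geodesic coming from $\xi$ and
meeting $O$ bounds a flat strip.
\end{defin}

A surface has a fan if and only if it has a flat strip. In any dimension,
there is no fan if the union of the flat strips has empty interior.

\begin{theo}\label{spec}
The geodesic flow of a compact manifold $M$ has the weak specification
property if and only if there is no fan. In that case, ergodicity is generic
among all invariant probability measures on $T^1M$.
\end{theo}

Weak specification was known to hold in some examples, and to fail when a
geodesic has a flat neighbourhood of uniform size \cite{CLT,CLMT}. For orbit
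segments with uniformly regular endpoints, specification is proved in
\cite{BCFT}. In the following cases we obtain a sharp result on ergodicity.

\begin{theo}\label{sharp}
Let $M$ be compact, and assume one of the following:
\begin{enumerate}
\item the fundamental group of $M$ is Gromov hyperbolic;
\item every vector has rank at most three, as is the case if $\dim M\le3$;
\item the metric is real analytic.
\end{enumerate}
Then ergodicity is generic among all invariant probability measures on $T^1M$
if and only if there is no fan. In the third case, this happens if and only if
$M$ has rank one.
\end{theo}

The absence of fans for analytic metrics of rank one appears in
B.~Reinold's work \cite[\S4.2]{Re}, where it is attributed to W.~Ballmann. The
third case could also be obtained by combining that fact with \cite{Me2}. The
first two cases follow from a general statement.

\begin{theo}\label{converse}
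Let $M$ be compact. Assume that there is a fan, and that the ergodic measures
are nevertheless dense. Then the universal cover contains a closed convex set
isometric to $\R\times Y_0$, where $Y_0$ has nonempty boundary and no
euclidean factor, and every orbit of $\mathrm{Isom}(Y_0)$ in the interior of
$Y_0$ contains a nontrivial geodesic segment. Such a set $Y_0$ is noncompact
and has dimension at least three.
\end{theo}

We do not know whether the situation of theorem \ref{converse} ever occurs.
Thus we do not prove the equivalence of theorem \ref{sharp} for every compact
manifold; see question \ref{open}.

\medskip

Section \ref{sets} fixes the notation and states the approximation result
behind theorem \ref{main}. Both are proved in section \ref{density}.
Section \ref{compact} treats specification and analytic metrics.
Theorems \ref{sharp} and \ref{converse} are proved in section \ref{tubes},
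which ends with examples.

\section{Invariant sets and weakly regular vectors}\label{sets}

Write $M=X/\Gamma$, where $X$ is the universal cover, and
$\overline X=X\cup\partial X$. For $v\in T^1X$, let $t\mapsto v(t)$ be the
geodesic of $v$ and $v^\pm$ its endpoints. The \emph{rank} of $v$ is the
dimension of the space of parallel Jacobi fields along this geodesic. It is
upper semicontinuous, and its minimum is the rank of $M$.

We use the distance $d(v,w)=\max_{0\le t\le1}d(v(t),w(t))$ on $T^1X$, and the
quotient distance on $T^1M$. On $T^1X$ we have $d(v,g^tv)=|t|$, and
$t\mapsto d(g^tv,g^tw)$ is convex. So if $d(v,w)\le\eps$ and
$d(g^Tv,g^{T'}w)\le\eps$, with $T,T'\ge0$, then
\begin{equation}\label{shadow}
|T-T'|\le2\eps\qquad\text{and}\qquad
d(g^tv,g^tw)\le3\eps\quad\text{for }0\le t\le T.
\end{equation}

Two points $\xi,\eta\in\partial X$ are \emph{dual} if there are
$\gamma_n\in\Gamma$ with $\gamma_nx\to\xi$ and $\gamma_n^{-1}x\to\eta$ for all
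$x\in X$. The points dual to $\xi$ form a closed $\Gamma$-invariant set. The
two endpoints of a nonwandering vector are dual. We need three facts from
\cite[III.3.1--3.3]{Ba}.

\begin{itemize}
\item[(B1)] If $v$ bounds no flat strip of width $a$, there are neighbourhoods
$U^\pm$ of $v^\pm$ in $\overline X$ such that every geodesic from $U^-$ to
$U^+$ passes at distance less than $a$ from $v(0)$.
\item[(B2)] If $v$ bounds no flat half-plane and
$\gamma_n^{\pm1}x\to v^\pm$, then for large $n$ the isometry $\gamma_n$ has an
axis which bounds no flat half-plane, and its endpoints $\gamma_n^\pm$ tend to
$v^\pm$.
\item[(B3)] If $h$ has an axis which bounds no flat half-plane, then
$h^n\zeta\to h^+$ for every $\zeta\in\partial X\setminus\{h^-\}$.
\end{itemize}

The next definition is Mella's \cite{Me2}, written with our distance.

\begin{defin}\label{weakly}
A vector of $T^1M$, with lift $v$, is \emph{weakly regular} if for every
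$\eps>0$ there are lifts $z_1,z_2$ of vectors of $\NF$, both at distance less
than $\eps$ from the orbit of $v$, such that $z_1^+=v^+$ and $z_2^-=v^-$.
These vectors form a set $\Rw\supset\NF$.
\end{defin}

If $\Omega=T^1M$ and there is no fan, then $\NF$ is dense and $\Rw=T^1M$,
directly from the definitions. So theorem \ref{main} contains the last
assertion of theorem \ref{spec}, even for manifolds of finite volume.

For $E\subset T^1M$, let $\MM(E)$ be the set of invariant probability measures
for which almost every vector lies in $E$. It carries the weak topology, which
is determined by the bounded Lipschitz functions. The space $\MM(T^1M)$ is
Polish. Theorem \ref{main} rests on the following proposition.

\begin{prop}\label{key}
Make the assumption of theorem \ref{main}. Let $s=0$, or let $s$ be any real
number if the flow is topologically mixing on $\NF$. Let $\mu\in\MM(\Rw)$, let
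$\mathcal F$ be a finite set of bounded Lipschitz functions, and let $\eta>0$.
There are a time $t>1/\eta$ and an ergodic measure $\nu\in\MM(\NF)$, with full
support in $\NF$, such that for all $f,h\in\mathcal F$,
\[
\Bigl|\int f\,d\nu-\int f\,d\mu\Bigr|<\eta,\qquad
\Bigl|\int f\cdot\Bigl(h\circ g^t-\frac{h+h\circ g^s}2\Bigr)d\nu\Bigr|<\eta.
\]
\end{prop}

\section{The density of ergodic measures in $\MM(\Rw)$}\label{density}

The proofs in \cite{CS14,Me2} close up orbits, and use openness to ensure that
the resulting periodic orbits lie in $\NF$. Without openness, these orbits may
bound thin flat strips. We glue together infinitely many different pieces
instead. This forces the geodesics through passages of arbitrarily small
width, which no strip can cross.

\subsection{Gates, gluing and transitivity}

\begin{lem}\label{gate}
Let $z$ be a lift of a vector of $\NF$, let $x=z(0)$ and $0<\eps\le1$. There
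are open neighbourhoods $V^\pm$ of $z^\pm$ in $\overline X$, disjoint from
$B(x,10)$, with the following property. Let $\xi^\pm\in\overline X$ be such
that $[x,\xi^\pm]$ passes at distance at most $1$ from a point of
$V^\pm\cap X$. Then every geodesic from $\xi^-$ to $\xi^+$ has a tangent
vector at distance at most $\eps$ from $z$.
\end{lem}

\begin{proof}
When $V^\pm$ shrinks to $z^\pm$, the points $\xi^\pm$ tend to $z^\pm$. By
(B1), the distance from $x$ to the geodesics joining them tends to $0$. Any
limit of these geodesics goes through $x$ and has endpoints $z^\pm$, so it is
the geodesic of $z$.
\end{proof}

We call $A=(z,\eps,V^-,V^+)$ a \emph{gate}, with centre $x$ and precision
$\eps$. A geodesic $c$ \emph{crosses} $A$ at time $t$ if
$d(\dot c(t),z)\le\eps$. The group $\Gamma$ acts on gates. We write $A\to A'$
if $x'\in V^+$ and $x\in V'^-$. A \emph{chain} is a sequence of gates with
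$A_i\to A_{i+1}$. A geodesic \emph{follows} the chain if it crosses its gates
at increasing times.

\begin{lem}[Gluing]\label{gluing}
Every chain $(A_i)_{i\in\Z}$, with centres $x_i$ and precisions $\eps_i$, is
followed by a geodesic. If $\inf\eps_i=0$, this geodesic is unique, bounds no
flat strip, and is the limit of the segments $[x_{-n},x_n]$.
\end{lem}

\begin{proof}
We show by induction on $l-i$ that $[x_i,x_l]$ crosses $A_j$ whenever
$i<j<l$. The segment $[x_j,x_l]$ passes at distance at most $1$ from
$x_{j+1}\in V_j^+$. This is trivial if $l=j+1$, and follows from the induction
hypothesis otherwise. Likewise $[x_j,x_i]$ passes at distance at most $1$ from
$x_{j-1}\in V_j^-$. So lemma \ref{gate} applies.

It follows that $d(x_i,x_{j+1})\ge d(x_i,x_j)+8$ for $i\le j$. Hence the gates
are crossed in order, and any limit $c$ of a subsequence of $[x_{-n},x_n]$
follows the chain. Every geodesic which follows the chain has endpoints
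$\xi^\pm=\lim x_{\pm n}$.

The ray $[x_j,\xi^\pm]$ is the limit of $[x_j,x_{\pm n}]$, so it passes at
distance at most $1$ from $x_{j\pm1}$. By lemma \ref{gate}, every geodesic
from $\xi^-$ to $\xi^+$ crosses $A_j$. Its distance to $c$ is therefore at
most $2\eps_j$ for all $j$, which gives the second assertion.
\end{proof}

The next argument is classical; compare \cite{Ba82}.

\begin{lem}[Transitivity]\label{transitivity}
Under the assumption of theorem \ref{main}, for any gates $A$ and $A'$ there
is $\gamma\in\Gamma$ such that $A\to\gamma A'$.
\end{lem}

\begin{proof}
We need $\gamma x'\in V^+$ and $\gamma^{-1}x\in V'^-$. So it suffices to show
that $z'^-$ belongs to the set $D$ of points dual to $z^+$. This set is
closed, invariant, and contains $z^-$. Since $z'$ is nonwandering, (B2) gives
elements $h\in\Gamma$ whose axis bounds no flat half-plane, with $h^+$
arbitrarily close to $z'^-$. By (B3) we have $h^+\in D$, unless $D=\{h^-\}$.

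Suppose that $D=\{h^-\}$. Every $\gamma\in\Gamma$ then fixes $h^-$, so
$d(h^n\gamma h^{-n}x,x)$ is bounded for $n\ge0$. By discreteness, $\gamma$
commutes with a power of $h$. Hence $\Gamma$ preserves the union of the
geodesics parallel to the axis of $h$, which lies at bounded distance from
this axis. The orbits of $\Gamma$ accumulate only on $h^\pm$, so every
nonwandering geodesic joins these two points. Then $\NF$ consists of the two
orientations of a closed geodesic, which is excluded.
\end{proof}

\subsection{Construction of ergodic measures}

\begin{proof}[Proof of proposition \ref{key}]
We may assume that the functions of $\mathcal F$ are $1$-Lipschitz and bounded
by $1$. Let $\eps>0$ be small; the constants implied in $O(\eps)$ are
absolute. Fix a gate $A$ with centre $x$ and precision $\eps$.

A \emph{loop} $\beta$ is a finite chain from $A$ to a translate $\gamma A$.
Its length is $|\beta|=d(x,\gamma x)\ge10$, and a geodesic takes time
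$|\beta|+O(\eps)$ to follow it. Loops are concatenated by translating them.

\medskip\noindent\emph{A loop distributed like $\mu$.}
For $\mu$-almost every $v$, the vector $v$ is recurrent and weakly regular,
and the Birkhoff averages $f^*(v)$, $f\in\mathcal F$, exist. By the law of
large numbers, there are such vectors $v_1,\dots,v_N$ with
$\frac1N\sum_jf^*(v_j)=\int f\,d\mu+O(\eps)$ for all $f\in\mathcal F$.

Let $v$ be a lift of $v_j$, and take $z_1,z_2$ as in definition \ref{weakly}.
After moving $v$ along its orbit, we have $d(z_1,v)<\eps$ and
$d(z_2,g^\sigma v)<\eps$ for some $\sigma$. Let $A_1,A_2$ be gates of
precision $\eps$ at $z_1,z_2$. By recurrence there are $T_n\to\infty$ and
$\gamma_n\in\Gamma$ such that $\gamma_n^{-1}g^{T_n}v\to g^\sigma v$. Then
$\gamma_nx\to v^+=z_1^+$ and $\gamma_n^{-1}x\to v^-=z_2^-$, so
$A_1\to\gamma_nA_2$ for large $n$. Lemma \ref{transitivity} gives a loop
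\[
\beta_j:\quad A\to\gamma'A_1\to\gamma'\gamma_nA_2\to\gamma'\gamma_n\gamma''A,
\]
with $\gamma',\gamma''$ independent of $n$. By (\ref{shadow}), an orbit which
follows $\beta_j$ stays $O(\eps)$-close to the orbit of $\gamma'v$ during time
$T_n$. The remaining time is bounded independently of $n$. We fix $n$ so large
that the average of $f$ along such a piece of orbit is $f^*(v_j)+O(\eps)$.

Let $\beta$ be the concatenation of $\lfloor T/|\beta_j|\rfloor$ copies of
each $\beta_j$, with $T$ large. Let $(g^ru)_{0\le r\le\ell}$ be the projection
of a piece of orbit which follows $\beta$, from its first gate to its last. It
spends time $T(1+O(\eps))$ in the copies of each $\beta_j$, so
\begin{equation}\label{average}
\frac1\ell\int_0^\ell f(g^ru)\,dr=\int f\,d\mu+O(\eps).
\end{equation}
By (\ref{shadow}), any other piece of orbit which follows $\beta$ stays
$O(\eps)$-close to this one.

\medskip\noindent\emph{The measure $\nu$.}
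There are loops $\alpha_0,\alpha_1$ with
$|\alpha_0|-|\alpha_1|=s+O(\eps)$. If $s=0$, take them equal. If the flow is
topologically mixing on $\NF$, a small neighbourhood of the vector of $A$
meets its own image in $T^1M$ at every large time $r$. This gives a loop
$A\to\gamma A$ of length $r+O(\eps)$ for every large $r$. We now fix $T$ so
large that $\ell>1/\eta$ and $|\alpha_0|+|\alpha_1|+|s|\le\eps\ell$.

Put $\lambda_0=\beta\alpha_0$ and $\lambda_1=\beta\alpha_1$. Let
$(w_a)_{a\ge2}$ be a sequence in $\NF$ which takes every value of a countable
dense subset infinitely often. For $a\ge2$, lemma \ref{transitivity} gives a
loop $\lambda_a$ containing a gate of precision $1/a$ at a lift of $w_a$.
Choose a probability vector $(p_a)_{a\ge0}$ with
\[
p_a>0,\qquad p_0=p_1,\qquad\sum_{a\ge2}p_a|\lambda_a|\le\eps,
\]
and give $\N^\Z$ the corresponding Bernoulli measure. Let $\vartheta$ be the
shift.

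To $\omega\in\N^\Z$ we associate the concatenation of the loops
$\lambda_{\omega_i}$, placed so that $\lambda_{\omega_0}$ starts at $A$.
Almost surely every letter occurs. By lemma \ref{gluing}, this chain is then
followed by a unique geodesic, which bounds no flat strip and depends
measurably on $\omega$. Let $\psi(\omega)\in T^1M$ be the image of its tangent
vector at the point closest to $x$. We have
$\psi(\vartheta\omega)=g^{\tau(\omega)}\psi(\omega)$, where
$\tau(\omega)=|\lambda_{\omega_0}|+O(\eps)$ is positive and integrable. Define
\[
\int f\,d\nu=\frac1{\mathbb E\tau}\;
\mathbb E\int_0^{\tau(\omega)}f(g^r\psi(\omega))\,dr .
\]
This measure is a factor of a suspension of the Bernoulli shift, so it is
invariant and ergodic. Almost every vector is recurrent and bounds no flat
strip, hence lies in $\NF$. Almost every orbit passes at distance at most
$1/a$ from $w_a$ for all $a\ge2$, so the support of $\nu$ contains $\NF$.

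\medskip\noindent\emph{The estimates.}
We have $\mathbb E\tau=\ell(1+O(\eps))$. If $\omega_0\in\{0,1\}$, then
$g^r\psi(\omega)$ is $O(\eps)$-close to $g^ru$ for $0\le r\le\ell$. Together
with (\ref{average}), this gives $\int f\,d\nu=\int f\,d\mu+O(\eps)$.

Let $t=\ell+|\alpha_0|$. If $\omega_0,\omega_1\in\{0,1\}$, then
$\tau(\omega)=t-s\omega_0+O(\eps)$. So $g^{r+t}\psi(\omega)$ is
$O(\eps)$-close to $g^{r+s\omega_0}u$ for $|s|\le r\le\ell-|s|$. Since
$p_0=p_1$, both $\int f\cdot h\circ g^t\,d\nu$ and
$\frac12\int f\cdot(h+h\circ g^s)\,d\nu$ are equal to
\[
\frac1{2\ell}\int_0^\ell f(g^ru)\bigl(h(g^ru)+h(g^{r+s}u)\bigr)\,dr+O(\eps).
\qedhere
\]
\end{proof}

\subsection{Genericity, entropy and mixing}

\begin{proof}[Proof of theorem \ref{main}]
Let $\mathcal G$ be the set of ergodic measures in $\MM(\NF)$ with full
support in $\NF$. Ergodicity is a $G_\delta$ condition in $\MM(T^1M)$
\cite{CS10}, and so is the condition that the support contain $\NF$. The
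vectors which bound a strip of width $1/n$ form a closed set, so $\MM(\NF)$ is
a $G_\delta$ too. Thus $\mathcal G$ is a $G_\delta$ subset of $\MM(T^1M)$, and
a Baire space. By proposition \ref{key}, it is dense in $\MM(\Rw)$.

Choose bounded Lipschitz functions $f_1,f_2,\dots$ which are dense in
$L^2(\nu)$ for every probability measure $\nu$. Let $\mathcal U_{s,m}$ be the
set of $\nu\in\mathcal G$ which satisfy the second inequality of proposition
\ref{key} for some $t>m$, with $\mathcal F=\{f_1,\dots,f_m\}$ and $\eta=1/m$.
It is open and dense in $\mathcal G$, for each $s$ allowed in the proposition.
If $\nu\in\bigcap_m\mathcal U_{s,m}$, the operators $U_tf=f\circ g^t$ of
$L^2(\nu)$ converge weakly to $\frac12(I+U_s)$ along a sequence $t\to\infty$.

For $s=0$, this says that a generic measure is rigid. A rigid flow is not
strongly mixing. It has zero entropy, because positive entropy produces a
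Lebesgue component in the spectrum, on which $U_t$ tends weakly to $0$.

In the topologically mixing case we use all rational $s$, and conclude as in
Chacon's example \cite{Ch}. An eigenfunction of frequency $\lambda$ forces
$|1+e^{i\lambda s}|=2$ for all rational $s$. So $\lambda=0$, and $\nu$ is
weakly mixing.
\end{proof}

\section{The case of compact manifolds}\label{compact}

From now on, $M$ is compact. Suppose first that its rank is at least two. By
rank rigidity \cite[ch.~IV]{Ba}, $X$ is a product or a symmetric space of
higher rank. Every geodesic then lies in a flat plane, so there is a fan. The
flow also has a nonconstant continuous first integral. One can use the
direction modulo the finite holonomy group if $M$ is flat, the lengths of the
components if $X$ has several de Rham factors, and the spectrum of the Jacobi
operator otherwise. Such a function rules out weak specification. It is almost
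everywhere constant for any limit of ergodic measures, so these measures are
not dense. Theorems \ref{spec}, \ref{sharp} and \ref{converse} hold in this
case.

We therefore assume that $M$ has rank one. The vectors of higher rank form a
closed invariant set $\mathrm{Sing}\ne T^1M$. There is a periodic vector of
rank one. Moreover every horosphere is dense in $T^1M$
\cite[theorem 3.7]{Ba82}, so every point of $\partial X$ is an endpoint of a
geodesic of rank one.

\subsection{Geodesics coming from a point at infinity}

For $\xi\in\partial X$, let $b_\xi$ be a Busemann function, tending to
$-\infty$ along the rays to $\xi$. It is convex and of class $C^2$. Let
$V_\xi=\nabla b_\xi$, and let $\phi^t$ be the flow of $V_\xi$, whose orbits
are the geodesics coming from $\xi$. When $\xi$ is fixed, the rank of a point
$x$ means the rank of $V_\xi(x)$. We write $F_x\subset T_xX$ for the space of
initial values of the parallel Jacobi fields along the orbit of $x$.

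The function $t\mapsto d(\phi^tx,\phi^ty)$ is convex and nondecreasing. The
points $y$ for which it is bounded, hence constant, form the \emph{parallel
set} $P(x)$. This set is closed and convex. It splits as $\R\times Y(x)$,
where $Y(x)$ is its intersection with the horosphere of $x$.

A closed convex set $C$ is a manifold with boundary $\partial C$, and its
interior $C^\circ=C\setminus\partial C$ is totally geodesic. For $q\in C$, the
set $\exp_q^{-1}C$ spans a space of dimension $\dim C$. It lies in a half of
that space exactly when $q\in\partial C$ \cite[\S1]{CG}. So for convex sets
converging in the pointed Hausdorff sense,
\begin{equation}\label{boundary}
C_n\to C,\quad\dim C_n=\dim C,\quad\partial C_n\ni q_n\to q
\quad\Longrightarrow\quad q\in\partial C.
\end{equation}

The first item of the next lemma is a version, for a fixed $\xi$, of the
integration of parallel Jacobi fields in \cite{BBE}.

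\begin{lem}\label{constant}
Assume that the rank is equal to $k$ on a neighbourhood of $x$.
\begin{enumerate}
\item The set $P(x)$ has dimension $k$, contains $x$ in its interior, and is
tangent to $F_x$.
\item Every point of $P(x)$ has rank $k$.
\item Let $e\in F_x$. Suppose that $\exp_yf\in P(y)$ for all $(y,f)$ close to
$(x,e)$ with $f\in F_y$. If $z_n\to\exp_xe$, then there are $y_n\to x$ such
that $z_n\in P(y_n)$ for large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Near $x$, the distribution $F$ has closed graph and constant dimension, so
it is continuous. By Peano's theorem, every vector of $F_x$ is the initial
velocity of a $C^1$ curve tangent to $F$. Now $t\mapsto d\phi^t(e)$ is the
unique Jacobi field with initial value $e$ which is bounded for $t\le0$. It is
parallel when $e\in F$. Hence $\phi^t$ preserves the length of our curve,
which therefore lies in $P(x)$. Conversely $\exp_x^{-1}P(x)\subset F_x$, by
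the flat strip theorem.

2. Let $\eta=V_\xi(x)^+$. Normalize the convex function $u=b_\xi+b_\eta$ so
that its minimum, attained on $P(x)$, is $0$. At $y\in P(x)$, the kernel of
its Hessian is $F_y$. Indeed, it consists of the vectors for which the stable
and the unstable Jacobi fields coincide. Given $y\ne x$ in $P(x)$, choose
$y'\in P(x)$ such that $x$ is interior to $[y',y]$. Let
$h(\exp_{y'}e)=\exp_{y'}(\lambda e)$, where $\lambda\in(0,1)$ is such that
$h(y)=x$. This diffeomorphism satisfies $0\le u\circ h\le u$, so
$dh(F_y)\subset F_x$. Thus $k=\dim P(x)\le\dim F_y\le k$.

3. Let $D$ be a small disc through $x$ with tangent space $F_x^\perp$. A
segment joining two points of $D$ is almost orthogonal to $F$, so these two
points have distinct parallel sets. The map $(y,f)\mapsto\exp_yf$, for
$y\in D$ and $f\in F_y$, is therefore continuous and injective near $(x,e)$.
Its source has the dimension of $X$. By invariance of domain, it is a local
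homeomorphism at $(x,e)$.
\end{proof}

For $k\ge2$, let $r_k(\xi,x)$ be the distance from $x$ to the set of points of
rank less than $k$. It is $1$-Lipschitz in $x$, and nondecreasing along
$\phi^t$. It is also finite, $\Gamma$-invariant and upper semicontinuous in
$(\xi,x)$. Since $M$ is compact, there is a constant $R$ such that
\begin{equation}\label{depth}
r_k(\xi,x)\le r_2(\xi,x)<R\qquad\text{for all $\xi$ and $x$}.
\end{equation}

\begin{lem}\label{angle}
For a geodesic $c$, the function $\theta(s)=|\dot c(s)-V_\xi(c(s))|$ is
nonincreasing. For $0\le s\le s'$, we have
\[
s\,\theta(s)\le d(c(0),\phi^{-s}c(s)),\qquad
r_2(\xi,c(s'))\ge r_2(\xi,c(s))-(s'-s)\,\theta(s).
\]
\end{lem}

\begin{proof}
We have $\theta^2=2-2(b_\xi\circ c)'$, and $b_\xi$ is convex. The first
inequality holds because $\exp_{c(s)}$ does not decrease distances. For the
second, note that $d(c(s+h),\phi^hc(s))=h\theta(s)+o(h)$. So the Lipschitz
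function $r_2(\xi,c(\cdot))$ has derivative at least $-\theta$ almost
everywhere.
\end{proof}

\subsection{Weak specification}

The flow has the \emph{weak specification property} \cite{CLT} if for every
$\delta>0$ there is $\tau>0$ such that any finite list of orbit segments is
$\delta$-shadowed, in order, by a single orbit, with transition times in
$[0,\tau]$.

\begin{proof}[Proof of theorem \ref{spec}]
Assume that there is no fan, and let $0<\eps\le1$. For $v\in T^1X$, choose
gates $A_1,A_2$ of precision $\eps$, whose vectors satisfy $z_1^+=v^+$,
$z_2^-=v^-$ and $d(z_i,v)<\eps$. There are a neighbourhood of $v$ and a time
$T_0$ such that, for $w$ in this neighbourhood and $t\ge T_0$,
\[
d(z_i,w)<\eps,\qquad B(w(t),1)\subset V_1^+,\qquad B(w(-t),1)\subset V_2^-.
\]
Finitely many of these neighbourhoods cover $T^1M$. We obtain a single $T_0$
and a finite list of gates modulo $\Gamma$. Every orbit segment of length at
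least $T_0$ starts $\eps$-close to a gate $A_1$ of the list and ends
$\eps$-close to a gate $A_2$ of the list, with $A_1\to A_2$. Shorter segments
can be prolonged to length $T_0$.

By lemma \ref{transitivity}, any two gates of the list can be linked after
translation, with a uniform bound on the distance between their centres. A
finite list of segments, repeated periodically, thus gives a chain. By lemma
\ref{gluing} and (\ref{shadow}), some orbit $6\eps$-shadows the segments, with
bounded transition times.

Conversely, let $(\xi,O)$ be a fan. Take $x\in O$, so that $a=r_2(\xi,x)>0$,
and let $p\in T^1M$ have rank one. Choose $\delta$ smaller than $a$, than the
injectivity radius of $M$, and than $d(p,\mathrm{Sing})$. Suppose that weak
specification holds. For every $T$, we get a geodesic $c$ and a time
$T'\in[T,T+\tau]$ such that $d(c(t),\phi^tx)\le\delta$ on $[0,T]$, and
$\dot c(T')$ projects $\delta$-close to $p$. By lemma \ref{angle},
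\[
\theta(T')\le\theta(T)\le2\delta/T,\qquad
r_2(\xi,c(T'))\ge a-\delta-2\delta\tau/T.
\]
For large $T$, the vector $V_\xi(c(T'))$ has higher rank and is arbitrarily
close to $\dot c(T')$. This contradicts $\delta<d(p,\mathrm{Sing})$.
\end{proof}

\subsection{Analytic metrics}

We include a short proof of the known fact quoted in the introduction.

\begin{prop}[Ballmann, see \cite{Re}]\label{analytic}
A compact real analytic manifold of rank one has no fan.
\end{prop}

\begin{proof}
Let $(\xi,O)$ be a fan, and let $x$ be a point of minimal rank $k\ge2$ in $O$.
The rank is constant near $x$. By analyticity flat strips extend to flat
planes, so $P(y)=\exp_yF_y$ for $y$ near $x$. Items 2 and 3 of lemma
\ref{constant} then show that $r_k(\xi,\cdot)>0$ on $P(x)$.

By (\ref{depth}), for each $t$ there is a point $z_t$ of rank less than $k$
with $d(z_t,\phi^tx)<R$. As $t\to\infty$, the points $\phi^{-t}z_t$ accumulate
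on a point of $P(x)$ at which $r_k(\xi,\cdot)$ vanishes. This is a
contradiction.
\end{proof}

\section{Measures that are not limits of ergodic measures}\label{tubes}

In this section, $M$ is compact, has rank one, and has a fan. Let $k\ge2$ be
the largest integer such that, for some $\xi$, the rank is at least $k$ on a
nonempty open subset of $X$. In any such open set, the points of rank exactly
$k$ form an open dense subset.

On a surface, a geodesic which comes close to the middle of a flat cylinder
crosses it at constant speed. It therefore spends a definite proportion of its
time away from the middle. This is the obstruction found in \cite{CS11}. We
construct a transverse coordinate which plays the same role, without assuming
that anything is periodic or splits as a product. Our use of a maximal object
goes back to the work of Cao and Xavier on flat strips; see
\cite[\S3]{CS14} and \cite{CLMT}.

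\subsection{Tubes}

\begin{defin}
Let $Y\subset X$ be closed and convex, of dimension $k-1$. Let
$\xi\in\partial X$, and let $\Phi:X\to Y$ be $1$-Lipschitz and constant on the
orbits of $\phi^t$. A \emph{leaf} is a closed convex union of orbits which is
mapped isometrically onto $\R\times Y$ by $(b_\xi,\Phi)$. The pair
$(\xi,\Phi)$ is a \emph{tube with section $Y$} if the open set
$\Phi^{-1}(Y^\circ)$ is nonempty and covered by leaves.
\end{defin}

The group $\Gamma$ acts on the tubes with a given section. We record three
properties.

\begin{itemize}
\item[(T1)] The rank is at least $k$ on $\Phi^{-1}(Y^\circ)$. In particular
$\partial Y\neq\emptyset$, since some geodesic coming from $\xi$ has rank one.

\item[(T2)] Let $(\xi_n,\Phi_n)$ be tubes with sections $Y_n\to Y$, where
$\dim Y=k-1$. Suppose that $\Phi_n(x_n)$ tends to a point of $Y^\circ$ for
some bounded sequence $x_n$. Then a subsequence converges to a tube with
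section $Y$. Indeed, Ascoli's theorem gives a limit $(\xi,\Phi)$. If
$\Phi(z)\in Y^\circ$, then $\Phi_n(z)\in Y_n^\circ$ for large $n$ by
(\ref{boundary}), and a limit of leaves through $z$ is a leaf.

\item[(T3)] Let $L$ be a leaf and $z\in L$, with $\Phi(z)\in Y^\circ$ and
$\dim P(z)=k$. Then $L\subset P(z)$, and these sets have the same tangent
space at $z$. So $L$ contains all points of $P(z)$ at distance less than
$d(\Phi(z),\partial Y)$ from $z$. It is the only leaf through $z$, since two
isometric embeddings of $\R\times Y$ in $X$ which agree on an open set are
equal.
\end{itemize}

\begin{lem}\label{existence}
Assume that, for some $\xi$, the rank is at least $k$ on an open set $O$. Then
for a dense set of $x\in O$, the set $Y(x)$ is the section of a tube.
\end{lem}

\begin{proof}
We may assume that the rank is $k$ on $O$. For each $z\in X$, the function
$x\mapsto d(z,P(x))$ is lower semicontinuous, hence continuous at the points
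of a dense $G_\delta$ set. Letting $z$ run through a countable dense set, we
get a dense set of $x\in O$ such that $P(y)\to P(x)$ as $y\to x$. Fix such a
point, and write $P=P(x)=\R\times Y$.

The hypothesis of item 3 of lemma \ref{constant} holds whenever
$\exp_xe\in P^\circ$. Otherwise there are $(y_n,f_n)\to(x,e)$, with
$f_n\in F_{y_n}$, such that the segment $[y_n,\exp_{y_n}f_n]$ leaves $P(y_n)$.
It is tangent to $P(y_n)^\circ$, so it meets $\partial P(y_n)$. By
(\ref{boundary}), the segment $[x,\exp_xe]\subset P^\circ$ would meet
$\partial P$. We conclude that
\begin{equation}\label{continuity}
P(z_n)\to P\qquad\text{whenever $z_n$ tends to a point of $P^\circ$}.
\end{equation}

Let $\Pi:X\to Y$ be the nearest point projection to $P$, followed by the
projection to $Y$. Choose $t_n\to\infty$ and $\gamma_n\in\Gamma$ such that
$\gamma_n\phi^{t_n}x$ converges to a point $x'$. After extraction,
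$\gamma_n\xi\to\xi'$, and the $1$-Lipschitz maps
$\Pi\circ\phi^{-t_n}\circ\gamma_n^{-1}$ converge to a map $\Phi:X\to Y$, with
$\Phi(x')=x\in Y^\circ$. We check that $(\xi',\Phi)$ is a tube.

Let $z\in X$ and $z_n=\phi^{-t_n}\gamma_n^{-1}z$. The distance
$d(\phi^tz_n,\phi^tx)$ is bounded independently of $n$ and of $t\le t_n$. So
a subsequence of $z_n$ tends to a point $z_*\in P$, and $\Phi(z)=\Pi(z_*)$.
Moving $z$ along the flow of $V_{\xi'}$ moves $z_*$ along $\phi^t$, so it does
not change $\Phi(z)$.

If $\Phi(z)\in Y^\circ$, then $z_*\in P^\circ$, and $P(z_n)\to P$ by
(\ref{continuity}). The map $\gamma_n\phi^{t_n}$ is isometric on $P(z_n)$ and
sends $z_n$ to $z$. In the limit we get an isometric embedding
$\iota:P\to X$ which sends orbits to orbits, with $\iota(z_*)=z$ and
$\Phi\circ\iota=\Pi$. Its image is a leaf through $z$.
\end{proof}

\begin{lem}\label{unique}
There is a tube whose section $Y$ has the following property. If $(\xi,\Phi)$
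and $(\xi,\Phi')$ are tubes with section $Y$, and $\Phi(x),\Phi'(x)$ both lie
in $Y^\circ$, then these two points are in the same orbit of
$G=\mathrm{Isom}(Y)$.
\end{lem}

\begin{proof}
For $Y$ closed and convex of dimension at most $k-1$, and $y\in Y$, let
\[
m(Y,y)=\int_Ye^{-a\,d(y,y')}\,d\mathrm{vol}_{k-1}(y').
\]
The curvature is bounded. So for $a$ large, the integrand written in
exponential coordinates at $y$ is dominated by a fixed integrable function on
$\R^{k-1}$. Hence $m$ is bounded, and upper semicontinuous by Fatou's lemma.

Take pointed sections of tubes $(Y_n,y_n)$ for which $m$ tends to its
supremum. After translating by $\Gamma$ and extracting, they converge to some
$(Y,y)$. We have $m(Y,y)>0$, so $\dim Y=k-1$. Choose $x_n$ such that
$\Phi_n(x_n)$ tends to a point of $Y^\circ$, and translate the tubes so that
$x_n$ stays bounded. By (T2), $Y$ is the section of a tube, and it realizes
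the supremum. Consequently every isometric embedding of $Y$ in the section of
a tube is onto, since otherwise that section would give a larger value of $m$.

Now let $O$ be the open set where both $\Phi$ and $\Phi'$ take values in
$Y^\circ$. By (T1) and lemma \ref{existence}, $Y(x)$ is the section of a tube
for a dense set of $x\in O$. At such a point, a leaf of either tube embeds $Y$
in $Y(x)$, so it equals $P(x)$. Thus $\Phi$ and $\Phi'$ both map $Y(x)$
isometrically onto $Y$, and $\Phi'(x)\in G\Phi(x)$. The function
$d(\Phi'(x),G\Phi(x))$ is continuous and the orbits of $G$ are closed, so this
holds on all of $O$.
\end{proof}

We fix this section $Y$, and only consider tubes with section $Y$. For a
compact set $S\subset Y^\circ$, let $\TT(S)\subset T^1M$ be the image of the
set of vectors $V_\xi(x)$, where $(\xi,\Phi)$ is a tube and $\Phi(x)\in GS$.
Composing $\Phi$ with an element of $G$, we may always arrange that
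$\Phi(x)\in S$. By (T1) and (T2), $\TT(S)$ is a compact invariant subset of
$\mathrm{Sing}$. Lemma \ref{unique} gives
\begin{equation}\label{disjoint}
\TT(S)\cap\TT(S')=\emptyset\qquad\text{if }GS\cap S'=\emptyset.
\end{equation}

\subsection{Geodesics crossing a tube}

\begin{lem}\label{nondegenerate}
For every $y\in Y^\circ$, the set $\TT(\{y\})$ contains a nonempty compact
invariant set whose vectors all have rank $k$.
\end{lem}

\begin{proof}
Fix $0<\rho<d(y,\partial Y)$. Consider the triples $(\xi,\Phi,x)$ formed by a
tube and a point with $\Phi(x)=y$. By (T2), they form a compact set modulo
$\Gamma$. Let $W(x)$ be the intersection of $\Phi^{-1}(y)$ with the horosphere
of $x$.

We claim that there are $\tau>0$ and a compact set $K\subset T^1M$ of vectors
of rank at most $k$, such that for every triple there is $x'\in W(x)$ with the
following property:
\begin{quote}
$(*)$\quad if $z\in W(x)$ and $d(\phi^\tau z,\phi^\tau x')\le\rho$, then
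$d(z,x)<\rho$ and $V_\xi(z)$ projects into the interior of $K$.
\end{quote}
Consider first a single triple. Arbitrarily close to $x$, there are points
near which the rank is $k$. Move one of them inside its leaf until it reaches
$W(x)$. By item 2 of lemma \ref{constant}, we get $x'\in W(x)$ of rank $k$,
with $d(x,x')<\rho$. Let $K$ be a small compact neighbourhood of the image of
$V_\xi(x')$. As $\tau\to\infty$, the compact sets
$\{z\in W(x):d(\phi^\tau z,\phi^\tau x')\le\rho\}$ decrease to
$W(x)\cap P(x')\cap\overline B(x',\rho)$. This is $\{x'\}$ by (T3), so $(*)$
holds for large $\tau$.

The same $\tau$ and $K$ work for all nearby triples, after moving $x'$
slightly inside a leaf of the new tube. Property $(*)$ also persists when
$\tau$ and $K$ are increased. The claim follows by compactness.

Now fix a triple $(\xi,\Phi,x_0)$, and put $x_{i+1}=\phi^\tau x_i'$. By $(*)$,
the nonempty compact sets
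$\phi^{-i\tau}\bigl(W(x_i)\cap\overline B(x_i,\rho)\bigr)$ are nested. The
orbit of a point in their intersection lies in $\TT(\{y\})$, and visits $K$ at
all times $i\tau$, $i\ge0$. Its $\omega$-limit set has the required property.
\end{proof}

\begin{lem}\label{crossing}
Let $(\xi,\Phi)$ be a tube, let $x\in\Phi^{-1}(Y^\circ)$ have rank $k$, and
let $\eps>0$. There is a neighbourhood of $v=V_\xi(x)$ with the following
property. If $c$ is a geodesic with $\dot c(0)$ in this neighbourhood and
$\Phi(c([0,T]))\subset Y^\circ$, then $\Phi\circ c$ is uniformly $\eps$-close
on $[0,T]$ to a constant speed geodesic of $Y$.
\end{lem}

\begin{proof}
We may assume that $d(\Phi(x),\partial Y)>3\eps$, that the rank is $k$ on
$B(x,3\eps)$, and that $d(c(0),x)<\eps$. It suffices to show that a leaf
through $c(T)$ contains a point $z$ with $d(z,c(0))\le\eps$. Indeed, $c$ is
then $\eps$-close to the segment $[z,c(T)]$, by convexity of the distance.
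This segment lies in the leaf, so $\Phi$ maps it to a constant speed geodesic.

Suppose that a leaf through $c(s)$ passes at distance at most $\eps$ from
$c(0)$. It contains a point of rank $k$, so $\dim P(c(s))=k$, and it is the
only leaf through $c(s)$ by (T3). Limits of leaves are leaves, so the leaves
through $c(s')$ converge to it as $s'\to s$. Therefore, if our assertion fails
for $c$, there is $s\in[0,T]$ such that the leaf through $c(s)$ is at distance
exactly $\eps$ from $c(0)$.

Assume that this happens for geodesics $c_n$ with $\dot c_n(0)\to v$, at times
$s_n$. Let $L_n$ be the leaf through $c_n(s_n)$, and $z_n$ its point closest
to $c_n(0)$. After extraction, $L_n$ tends to a leaf $L$ and $z_n\to z$, with
\[
d(x,L)=d(x,z)=\eps.
\]
We have $s_n\to\infty$, since otherwise $L$ would meet the orbit of $x$, and
so contain $x$. The segments $[z_n,c_n(s_n)]$ then tend to a ray in $L$, which
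starts at $z$ and stays at bounded distance from $t\mapsto\phi^tx$.

Along this ray $b_\xi$ is affine, because $L$ is a leaf. Its slope is $1$,
because the ray is asymptotic to $\phi^tx$. So the ray is the forward orbit of
$z$, and $P(z)=P(x)$ has dimension $k$. Since $d(\Phi(z),\partial Y)>2\eps$,
property (T3) gives $x\in L$. This is a contradiction.
\end{proof}

\subsection{Failure of genericity}

Write $Y=\R^j\times Y_0$, where $Y_0$ has no euclidean factor, and identify
$Y_0$ with $\{0\}\times Y_0$. Isometries preserve this splitting
\cite[II.6.15]{BH}, so $G=\mathrm{Isom}(\R^j)\times G_0$, with
$G_0=\mathrm{Isom}(Y_0)$.

\begin{prop}\label{failure}
Assume that the orbit $G_0y$ of some $y\in Y_0^\circ$ contains no nontrivial
geodesic segment. Then the ergodic measures are not dense in $\MM(T^1M)$.
\end{prop}

\begin{proof}
Fix $0<\rho<d(y,\partial Y_0)$. By compactness, there is $\eta\in(0,\rho)$
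such that every segment of length $\rho$ in $Y_0$ starting at $y$ contains a
point at distance at least $3\eta$ from $G_0y$. Let
\[
S=\{y'\in Y_0:\ d(y',y)\le\rho,\ d(y',G_0y)\ge\eta\}.
\]
By lemma \ref{nondegenerate}, there is an invariant probability measure $\mu$
on $\TT(\{y\})$ whose support consists of vectors of rank $k$. Let $\mu'$ be
the invariant probability measure on a periodic orbit $\mathcal O$ of rank
one. We show that $\bar\mu=\frac12(\mu+\mu')$ is not a limit of ergodic
measures.

Using (\ref{disjoint}), choose $\delta>0$ such that
$d(\mathcal O,\mathrm{Sing})>2\delta$ and
$d(\TT(S),\TT(\{y\}))>\delta$. The closed $\delta$-neighbourhood $N'$ of
$\TT(S)$ satisfies $\bar\mu(N')=0$.

Let $v=V_\xi(x)$ be a lift of a vector of the support of $\mu$, and let
$(\xi,\Phi)$ be a tube with $\Phi(x)=y$. Let $\Phi_0$ be the $Y_0$-component
of $\Phi$. Choose an open neighbourhood $\widetilde N$ of $v$ on which lemma
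\ref{crossing} holds with $\eps=\eta/3$. Shrink it so that, whenever
$\dot c(0)\in\widetilde N$,
\[
d(c(0),x)\le\eta/3\qquad\text{and}\qquad
d\bigl(\dot c(s),V_\xi(c(s))\bigr)\le\delta\quad\text{for all }s\ge0.
\]
This is possible because the function $\theta$ of lemma \ref{angle} is
nonincreasing. The image $N$ of $\widetilde N$ in $T^1M$ is open, and
$\bar\mu(N)>0$.

Let $\dot c(0)\in\widetilde N$, and suppose that the projected orbit enters
the $\delta$-neighbourhood of $\mathcal O$ at some time $s>0$. Then
$V_\xi(c(s))$ has rank one, so $\Phi_0(c(s))\in\partial Y_0$. Let $T$ be the
first time at which $d(\Phi_0(c(T)),y)=\rho$. By lemma \ref{crossing} and
convexity, $\Phi_0\circ c$ is $\eta$-close on $[0,T]$ to the segment
$[y,\Phi_0(c(T))]$, run at constant speed. This segment has a subsegment of
length $\eta$ at distance at least $2\eta$ from $G_0y$. So $\Phi_0\circ c$
lies in $S$ during a proportion at least $\eta/\rho$ of $[0,T]$. At those
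times, the projected orbit lies in $N'$.

Suppose that ergodic measures $\nu_n$ tend to $\bar\mu$. For large $n$, they
give positive mass to the open $\delta$-neighbourhood of $\mathcal O$, so
$\nu_n$-almost every forward orbit enters it. Hence
\[
\sup_{T>0}\ \frac1T\int_0^T\mathbf 1_{N'}(g^tw)\,dt\ \ge\ \frac\eta\rho
\qquad\text{for $\nu_n$-almost every }w\in N.
\]
The maximal ergodic inequality gives $\eta\,\nu_n(N)\le\rho\,\nu_n(N')$. Since
$N$ is open and $N'$ is closed, we get
$0<\eta\,\bar\mu(N)\le\rho\,\bar\mu(N')=0$ in the limit, which is absurd.
\end{proof}

\begin{proof}[Proof of theorem \ref{converse}]
Every leaf contains a copy of $\R\times Y_0$, and $\partial Y_0\ne\emptyset$
by (T1). By proposition \ref{failure}, every orbit of $G_0$ in $Y_0^\circ$
contains a nontrivial segment.

If $Y_0$ were compact, $G_0$ would fix its circumcentre. The orbits would then
lie in spheres, which contain no segment. So $Y_0$ is noncompact.

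The group $G_0$ is a Lie group acting properly on $Y_0^\circ$, so its orbits
are submanifolds. None of them is open, because the distance to $\partial Y_0$
is invariant and nowhere locally constant. Suppose that $\dim Y_0\le2$. Then
every orbit is a homogeneous curve containing a segment, so it is a union of
geodesics. The Killing field $Z$ of a nontrivial one-parameter subgroup
satisfies $\nabla|Z|^2=-2\nabla_ZZ=0$. Its flow thus moves all points by the
same distance, and $Y_0$ has a euclidean factor \cite[II.6.15]{BH}. This
contradiction shows that $\dim Y_0\ge3$.
\end{proof}

\begin{proof}[Proof of theorem \ref{sharp}]
If there is no fan, theorem \ref{spec} applies. The set $\R\times Y_0$ of
theorem \ref{converse} contains a flat half-plane, and geodesics of rank at
least four. So it cannot exist in the first two cases. The third case follows
from proposition \ref{analytic} and from the discussion of higher rank at the
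beginning of section \ref{compact}.
\end{proof}

\subsection{Examples}

Flat strips of intermediate dimension are compatible with both behaviours.

Suppose that $M$ is compact and that, at a dense set of points, all sectional
curvatures are negative. No flat strip passes through such a point, so there
is no fan. The flow has weak specification and ergodicity is generic, whatever
flat strips or flat tori $M$ contains.

On the other hand, take a compact hyperbolic manifold of any dimension with a
two-sided embedded totally geodesic hypersurface $\Sigma$. Near $\Sigma$, the
metric is $dr^2+\cosh^2(r)\,g_\Sigma$. Replace $\cosh$ by a smooth positive
convex function which is constant near $0$ and agrees with $\cosh$ outside a
small interval. The curvature stays nonpositive, and parallel sets have
dimension at most two. The product neighbourhood of a lift of $\Sigma$ is a
fan, for any point at infinity of that lift. By theorem \ref{sharp},
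ergodicity is not generic.

Finally, convex sets with the properties listed in theorem \ref{converse} do
exist. A closed tubular neighbourhood of the diagonal in
$\mathbb H^2\times\mathbb H^2$ is one. Each of its points lies on a geodesic
$t\mapsto(c(t),c(t+a))$, which stays in one orbit of the diagonal action. So
the exception in theorem \ref{converse} cannot be removed by looking at $Y_0$
alone.

\begin{question}\label{open}
Is there a compact nonpositively curved manifold which has a fan, and on which
ergodicity is generic among all invariant probability measures?
\end{question}

\begin{thebibliography}{CLMT}

\bibitem[Ba1]{Ba82} W.~Ballmann, Axial isometries of manifolds of non-positive
curvature, \emph{Math. Ann.} 259 (1982), 131--144.

\bibitem[Ba2]{Ba} W.~Ballmann, \emph{Lectures on spaces of nonpositive
curvature}, DMV Seminar 25, Birkh\"auser, 1995.

\bibitem[BBE]{BBE} W.~Ballmann, M.~Brin, P.~Eberlein, Structure of manifolds
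of nonpositive curvature I, \emph{Ann. of Math.} 122 (1985), 171--203.

\bibitem[Be]{Be} K.~Belarif, Genericity of weak-mixing measures on
geometrically finite manifolds, arXiv:1610.03641.

\bibitem[BH]{BH} M.~Bridson, A.~Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem[BCFT]{BCFT} K.~Burns, V.~Climenhaga, T.~Fisher, D.~J.~Thompson,
Unique equilibrium states for geodesic flows in nonpositive curvature,
arXiv:1703.10878.

\bibitem[Ch]{Ch} R.~V.~Chacon, Weakly mixing transformations which are not
strongly mixing, \emph{Proc. Amer. Math. Soc.} 22 (1969), 559--562.

\bibitem[CG]{CG} J.~Cheeger, D.~Gromoll, On the structure of complete
manifolds of nonnegative curvature, \emph{Ann. of Math.} 96 (1972), 413--443.

\bibitem[CLMT]{CLMT} D.~Constantine, J.-F.~Lafont, D.~B.~McReynolds,
D.~J.~Thompson, Fat flats in rank one manifolds, arXiv:1704.00857.

\bibitem[CLT]{CLT} D.~Constantine, J.-F.~Lafont, D.~J.~Thompson, The weak
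specification property for geodesic flows on CAT$(-1)$ spaces,
arXiv:1606.06253.

\bibitem[CS1]{CS10} Y.~Coud\`ene, B.~Schapira, Generic measures for hyperbolic
flows on non-compact spaces, \emph{Israel J. Math.} 179 (2010), 157--172.

\bibitem[CS2]{CS11} Y.~Coud\`ene, B.~Schapira, Counterexamples in nonpositive
curvature, arXiv:1004.5272.

\bibitem[CS3]{CS14} Y.~Coud\`ene, B.~Schapira, Generic measures for geodesic
flows on nonpositively curved manifolds, \emph{J. \'Ec. polytech. Math.} 1
(2014), 387--408. We refer to the version arXiv:1401.5282.

\bibitem[Me1]{Me1} P.~Mella, A new condition for the genericity of ergodic
measures on Riemannian manifolds, arXiv:2508.07378.

\bibitem[Me2]{Me2} P.~Mella, Genericity of ergodic measures on non-positively
curved manifolds with flat strips, arXiv:2509.04916.

\bibitem[Re]{Re} B.~Reinold, Vectors of higher rank on a Hadamard manifold
with compact quotient, arXiv:math/0311025.

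\bibitem[Si]{Si} K.~Sigmund, On the space of invariant measures for hyperbolic
flows, \emph{Amer. J. Math.} 94 (1972), 31--37.

\end{thebibliography}

\end{document}
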